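\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assump}[theo]{Assumption}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\S{\mathcal{S}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\def\loc{L_1^{\rm loc}}
\def\B{B^{\sigma,N}_{p,q}}
\def\F{F^{\sigma,N}_{p,q}}
\def\A{A^{\sigma,N}_{p,q}}

\begin{document}
\title{Besov and Triebel--Lizorkin spaces of regular distributions with
arbitrary weights and non-lacunary frequency shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caetano and Leopold determined which spaces $\B$ and $\F$ consist of locally
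integrable functions when $\sigma$ is admissible and $N$ grows geometrically.
We treat every positive $\sigma$ and every $N$ with gaps bounded below.
We give explicit conditions which are always necessary, and which are always
sufficient up to an arbitrarily small power of the thinness of the shells.
There is no loss in dimension one, for lacunary $N$, or in a range of $p,q$
which is optimal for Besov spaces.
\end{abstract}

{\footnotesize\noindent{\it Mathematics Subject Classification:} 46E35, 42B25.}

\section{Introduction}

This paper is about the inclusions
\begin{equation}\label{incl}
\B(\R^n)\subset\loc(\R^n)\qquad\text{and}\qquad\F(\R^n)\subset\loc(\R^n).
\end{equation}
The sequence $N$ lists the radii at which frequency space is cut into shells,
and $\sigma$ lists the weights given to the shells. Our goal is to decide
\eqref{incl} without the customary growth restrictions on these sequences.

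Throughout, $0<p,q\le\infty$, with $p<\infty$ for $F$-spaces, and
$$s:=\max\{1,p\},\qquad \frac1\alpha:=\Big(\frac1s-\frac1q\Big)_+,\qquad
\frac1\beta:=\Big(\frac12-\frac1q\Big)_+ .$$
Sickel and Triebel \cite{ST} settled the classical spaces. Caetano and Leopold
\cite{CL} extended their theorem as follows.

\begin{theo}\label{known}
Suppose that $d_0\sigma_j\le\sigma_{j+1}\le d_1\sigma_j$ and
$\lambda_0N_j\le N_{j+1}\le\lambda_1N_j$ for all $j$, with $d_0>0$ and
$\lambda_0>1$.
\begin{enumerate}
\item $\B\subset\loc$ if and only if
$(\sigma_j^{-1}N_j^{n(1/p-1/s)})\in\ell_\alpha$ when $p<2$, and
$(\sigma_j^{-1})\in\ell_\beta$ when $p\ge2$.
\item $\F\subset\loc$ if and only if
$(\sigma_j^{-1}N_j^{n(1/p-1)})\in\ell_\infty$ when $p<1$, and
$(\sigma_j^{-1})\in\ell_\beta$ when $p\ge1$.
\end{enumerate}
\end{theo}

The spaces go back to Goldman and Kalyabin; see \cite{FL} for their history
and for the theory with strongly increasing $N$. Later work on the same
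borderline, for instance for Morrey smoothness spaces \cite{HMS} and for
logarithmic smoothness \cite{DT}, keeps the dyadic decomposition.
Voigtlaender \cite{Voi} studies global embeddings into Sobolev spaces for
coverings by affine images of model sets, which excludes thin spherical
shells. We know of no earlier result on \eqref{incl} for such shells.

Here $\sigma$ is any positive sequence, and we ask of $N$ only that its gaps be
bounded below. Any increasing sequence of positive integers will do.
Two geometric quantities take the place of $N_j$. One is the volume $V_j$ of a
Knapp box in the $j$-th shell. The other is, up to constants, the number $K_j$
of such boxes needed to cover the shell. In Section~\ref{main} we formulate
explicit conditions (B) and (F) and prove the following.
\begin{itemize}
\item They are necessary for \eqref{incl} in all cases.
\item They are sufficient if $(K_j)$ is bounded, which covers every $N$ when
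$n=1$ and every lacunary $N$ when $n\ge2$. For all $N$ they are sufficient if
$p\ge2$ or $q\le1$, and for Besov spaces also if $p\le1$.
\item In all cases \eqref{incl} holds if they are satisfied by
$(\sigma_jK_j^{-\eps})$ for some $\eps>0$.
\item For $n\ge2$ and $q>1$ one cannot take $\eps=0$ if $1<p<2$ ($B$-spaces)
or $1\le p<2$ ($F$-spaces).
\end{itemize}
For example, if $n\ge2$, $N_j=(j+1)^2$, $\sigma_j=1$ and $1<p<2$, then each
inclusion in \eqref{incl} holds exactly when $q\le1$. In Theorem~\ref{known}
the corresponding ranges are $q\le p$ and $q\le2$. We do not know whether
$\eps=0$ is allowed for $F$-spaces with $p<1<q$ and $n\ge2$.

Necessity is proved with randomly placed Knapp wave packets. They replace the
atoms and lacunary series of \cite{CL}, and the computation is in the spirit
of \cite{JS}. The main tool for sufficiency is Theorem~\ref{LP}, a version for
concentric shells of Bourgain's $L_1$ square function inequality. Its proof
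uses a weighted estimate of Carbery, Iliopoulou and Wang and the Nikodym
maximal estimate. For $n\ge3$ we take the latter from the recent solution of
the local smoothing conjecture \cite{OAI}. Of the four statements above, only
the third depends on it. The counterexample uses a Besicovitch set, following
Fefferman \cite{Fef}, and Stein's random translations \cite{St61}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the quasi-norm of $L_p(\R^n)$ and $Q:=[0,1]^n$.
The spectrum of a distribution is the support of its Fourier transform.
The symbols $\lesssim$ and $\approx$ hide positive constants, which may depend
on $\eps$. Signs $\pm$ under an expectation $\E$ are independent and symmetric.

\begin{assump}
The sequence $\sigma=(\sigma_j)_{j\ge0}$ is positive. The sequence
$N=(N_j)_{j\ge0}$ satisfies $\inf_{j\ge0}(N_j-N_{j-1})>0$, where $N_{-1}:=0$.
\end{assump}

All our statements are invariant under dilations, so we assume
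$N_j-N_{j-1}\ge1$. Put
\begin{gather*}
\Omega_j:=\{N_{j-1}\le|\xi|\le N_{j+1}\},\qquad \delta_j:=N_{j+1}-N_{j-1},
\qquad\Delta_j:=(\delta_jN_{j+1})^{1/2},\\
K_j:=(N_{j+1}/\delta_j)^{(n-1)/2},\qquad
V_j:=\delta_j\Delta_j^{n-1}=\delta_j^nK_j,\\
J_m:=\{j:2^m\le K_j<2^{m+1}\},\qquad
J_{m,l}:=\{j\in J_m:2^l\le V_j<2^{l+1}\}.
\end{gather*}
Note that $K_j,V_j\ge1$. We call $j$ \emph{thick} if $N_{j+1}\ge2N_{j-1}$, and
\emph{thin} otherwise.

\begin{defn}
Let $0\le\varphi_j\in C_0^\infty$ be supported in $\Omega_j$, with
$\sum_j\varphi_j=1$. Suppose that, for some $c_0>0$ and some radii $\rho_j$,
each $\varphi_j$ equals $1$ near a shell
$$P_j=\{\xi:\big||\xi|-\rho_j\big|\le c_0\delta_j\}
\subset\{\xi:|\xi|\ge c_0N_{j+1}\}.$$
For $f\in\S'$ let $f_j:=\varphi_j(D)f$. Write $\|(g_j)\|_B$ and $\|(g_j)\|_F$
for the quasi-norms of $\ell_q(L_p)$ and $L_p(\ell_q)$. For $A\in\{B,F\}$ put
$$\A:=\{f\in\S':\|(\sigma_jf_j)\|_A<\infty\}.$$
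\end{defn}

Such systems exist. Take $\varphi_j=\Psi_j-\Psi_{j-1}$, where $\Psi_{-1}=0$ and
the radial function $\Psi_j$ falls from $1$ to $0$ on the middle third of
$[N_j,N_{j+1}]$. Under the hypotheses of Theorem~\ref{known} this gives the
spaces of \cite{CL}. In general the spaces may depend on $(\varphi_j)$, but our
results hold for every choice.

Since $|\xi|-\xi_1\le(\xi_2^2+\dots+\xi_n^2)/(2\xi_1)$ for $\xi_1>0$, we can fix
$0<c_1\le\min\{1/4,c_0/2\}$ such that, for all $j$,
\begin{equation}\label{box}
\{\xi:|\xi_1-\rho_j|\le2c_1\delta_j,\ |\xi_i|\le2c_1\Delta_j\ (i\ge2)\}
\subset P_j .
\end{equation}
We also fix strictly positive functions $\psi\in\S(\R^n)$ and $\chi\in\S(\R)$
with spectra in $\{|\xi|\le c_1\}$, such that $\psi\ge1$ on $Q$ and $\chi\ge1$
on $[0,1]$.

We use Nikol'skii's inequality freely. We also need Peetre's maximal inequality
\cite[1.6.2]{Tri}: if $g_k\in\S$ has spectrum in $\{|\xi|\le b_k\}$ and
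$g_k^*(x):=\sup_y|g_k(x-y)|(1+b_k|y|)^{-2n}$, then
\begin{equation}\label{peetre}
\Big\|\Big(\sum|g_k^*|^2\Big)^{1/2}\Big\|_1\lesssim
\Big\|\Big(\sum|g_k|^2\Big)^{1/2}\Big\|_1 .
\end{equation}
The deeper results that we quote are collected next. Let
$\mathcal Eg(x):=\int_{S^{n-1}}e^{ix\cdot\xi}g(\xi)\,d\xi$. For $R\ge1$, an
\emph{$R$-tube of length $\ell$} is a cylinder of length $\ell$ and radius
$\ell R^{-1/2}$. Let $\M_\ell g(x)$ be the supremum of the means of $|g|$ over
such tubes centred at $x$.

\begin{prop}\label{cited}
Let $\eps>0$, and let $n\ge2$ in (b)--(d).
\begin{enumerate}
\item[(a)] {\rm(\cite{Bou}; see also \cite{KP})} If finitely many
$g_j\in\S(\R)$ have spectra in disjoint intervals, then
$\|\sum g_j\|_1\lesssim\|(\sum|g_j|^2)^{1/2}\|_1$.
\item[(b)] {\rm(Stein--Tomas, \cite[Ch.~IX]{St93})}
$\|\mathcal Eg\|_{2(n+1)/(n-1)}\lesssim\|g\|_{L_2(S^{n-1})}$.
\item[(c)] {\rm(\cite[Theorem 1.2]{CIW})} For every measurable subset $E$ of a
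ball of radius $R$,
$$\int_E|\mathcal Eg|^2\lesssim R^\eps\sup_T|E\cap T|^{2/(n+1)}
\|g\|_{L_2(S^{n-1})}^2,$$
where $T$ runs over the $R$-tubes of length $R$.
\item[(d)] {\rm(Nikodym maximal estimate)}
$\|\M_\ell g\|_n\lesssim R^\eps\|g\|_n$.
\end{enumerate}
\end{prop}

Part (a) is stated in the references for the circle, and passes to the line by
periodization. Part (d) is due to C\'ordoba \cite{Cor} for $n=2$. In all
dimensions it follows from the local smoothing theorem of the preprint
\cite{OAI} (see \cite{Wan} for an exposition). The route is through the known
implications from local smoothing to the Bochner--Riesz, restriction, Kakeya
and Nikodym estimates; see \cite{Tao}.

\section{Preparatory results}

\subsection{Change of metric}

\begin{lem}\label{bern}
Let $0<p\le u\le2$. Let finitely many $g_j\in L_p$ have spectra in $\Omega_j$,
with $V_j\le V$, and put $G=(\sum|g_j|^2)^{1/2}$. Then
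$\|G\|_u\lesssim V^{1/p-1/u}\|G\|_p$.
\end{lem}

\begin{proof}
All the norms below are finite by Nikol'skii's inequality. Define $t$ by
$\frac12-\frac1t=\frac1{n+1}$. We claim that
$\|g_j\|_t\lesssim V_j^{1/(n+1)}\|g_j\|_2$. For $n=1$ or thick $j$ this follows
from $|\Omega_j|\approx V_j$. Otherwise, polar coordinates,
Proposition~\ref{cited}(b) and the Cauchy--Schwarz inequality in the radius give
the constant $\delta_j^{1/2}N_{j+1}^{(n-1)/2-n/t}=V_j^{1/(n+1)}$.

Minkowski's inequality now gives $\|G\|_t\lesssim V^{1/2-1/t}\|G\|_2$.
H\"older's inequality between $L_p$ and $L_t$ gives the case $u=2$, and
H\"older's inequality between $L_p$ and $L_2$ gives the rest.
\end{proof}

The next lemma is a variant of Jawerth's embedding \cite{Jaw}.

\begin{lem}\label{jaw}
Let $0<p<1$, and let $0\le G_l\in L_1$ satisfy
$\|G_l\|_2\le C2^{l/2}\|G_l\|_1$ for $l\ge0$. Put
$H=\sup_l2^{l(1/p-1)}G_l$. Then $\sum_l\|G_l\|_1\lesssim\|H\|_p$.
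\end{lem}

\begin{proof}
Let $\|H\|_p=1$. The set $\{H^p>4C^22^l\}$ has measure at most
$2^{-l}/(4C^2)$, so it carries at most half of $\int G_l$. Hence
$$\sum_l\|G_l\|_1\le2\int H\sum_{l:\,4C^22^l\ge H^p}2^{l(1-1/p)}
\lesssim\int H^p=1.\qedhere$$
\end{proof}

\subsection{A square function inequality for shells}

\begin{lem}\label{lac}
Let finitely many $F_k\in\S$ have spectra in $\{a_k\le|\xi|\le b_k\}$, where
$a_k>0$ and $a_{k+1}\ge4b_k$. Then
$\|\sum F_k\|_1\lesssim\|(\sum|F_k|^2)^{1/2}\|_1$.
\end{lem}

\begin{proof}
Take $|g|\le1$ and a real $\Psi\in C_0^\infty(\{|\xi|<2\})$ equal to $1$ on the
unit ball. Put $h_k=(\Psi(D/b_k)-\Psi(2D/a_k))g$. These multipliers have
disjoint supports, and $\int F_k\bar g=\int F_k\bar h_k$. For a cube $P$ of
side $\ell$ we have
\begin{equation}\label{carl}
\sum_{k:\,b_k\ell\ge1/2}\int_P|h_k|^2\lesssim|P|.
\end{equation}
Indeed, Plancherel's theorem handles $g1_{3P}$. The rest of $g$ contributes
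$O(\min\{1,(a_k\ell)^{-1}\})$ to $h_k$ on $P$, and $a_k\ell\ge2$ for all but
the first $k$ in the sum.

For each dyadic cube $I$ with side in $(1/(2b_k),1/b_k]$, let
$s_I=\sup_I|F_k|$ and let $t_I$ be the mean of $|h_k|$ over $I$. The duality of
$\dot f^0_{1,2}$ and $\dot f^0_{\infty,2}$ \cite[Theorem 5.9]{FJ} gives
$$\Big|\int\sum F_k\bar g\Big|\le\sum_I|I|s_It_I\lesssim
\Big\|\Big(\sum s_I^21_I\Big)^{1/2}\Big\|_1
\sup_{P\text{ dyadic}}\Big(\frac1{|P|}\sum_{I\subset P}|I|t_I^2\Big)^{1/2}.$$
Now apply \eqref{peetre} and \eqref{carl}.
\end{proof}

For $n\ge2$ and $R\ge1$ put $\M:=\mathsf M+\sup_{\ell>0}\M_\ell$, where
$\mathsf M$ is the Hardy--Littlewood maximal operator. This operator commutes
with dilations.

\begin{lem}\label{conseq}
Let $n\ge2$ and $\eps>0$.
\begin{enumerate}
\item[(i)] $\|\M g\|_n\lesssim R^\eps\|g\|_n$.
\item[(ii)] Suppose that $|E\cap D|\le\kappa|D|$ for all balls $D$ of radius
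$R^{1/2}$. If $h\in\S$ has spectrum within $O(1/R)$ of a sphere $|\xi|=r$,
$1\le r\le2$, then $\int_E|h|^2\lesssim R^\eps\kappa^{2/(n+1)}\|h\|_2^2$ for
large $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $g\ge0$, let $\Pi_k$ be averaging over the dyadic cubes of side
$2^{-k}$, and put $L=1+\lceil\log_2R\rceil$. The cubes of side $2^{-k-L}$ which
meet a tube of length $\ell\approx2^{-k}$ lie in a fixed dilate of that tube.
So
$$\M_\ell g\lesssim\M_{C2^{-k}}\Pi_{k+L}g\lesssim
\mathsf Mg+\M_{C2^{-k}}(\Pi_{k+L}g-\Pi_kg).$$
Interpolation between $L_2$ and $L_\infty$ gives
$\sum_k\|\Pi_{k+1}g-\Pi_kg\|_n^n\lesssim\|g\|_n^n$. Hence
$\sum_k\|\Pi_{k+L}g-\Pi_kg\|_n^n\lesssim L^n\|g\|_n^n$, and
Proposition~\ref{cited}(d) finishes the proof.

(ii) Every $R$-tube $T$ of length $R$ has
$|E\cap T|\lesssim\kappa R^{(n+1)/2}$. Use polar coordinates,
Proposition~\ref{cited}(c) on each sphere, and the Cauchy--Schwarz inequality
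in the radius, which gains $R^{-1}$. This proves the bound for the part of $E$
in any one cube of side $R$. Apply it to $h\,\psi(R^{-1}\cdot-\nu)$ on
$R(\nu+Q)$ and sum over $\nu\in\Z^n$.
\end{proof}

\begin{prop}\label{weighted}
Let $n\ge2$ and $\eps>0$. Let finitely many $g_j\in\S$ have spectra in
$\{||\xi|-r_j|\le C_0/R\}$, where $r_j\in[1,2]$, and suppose that each interval
of length $1/R$ contains $r_j$ for at most $C_0$ indices. If $0<W\in L_n$ and
$\M W\le\Gamma W$, then
$$\int\Big|\sum g_j\Big|^2W^{-n}\lesssim(R^\eps\Gamma)^{c(n)}
\sum\int|g_j|^2W^{-n},$$
where $c(n)$ depends only on $n$.
\end{prop}

\begin{proof}
We have $\Gamma\ge1$. There are $O(R)$ terms, so we may assume that $R$ is
large in terms of $\eps$, $n$ and $C_0$.

\emph{Step 1: two general facts.} Let $T$ be an ellipsoid centred at $0$, with
norm $|\cdot|_T$ and polar $T^*$. Let $\omega_T$ be the multiple of
$(1+|\cdot|_T)^{-n-1}$ with integral $1$. Put $\mu=n(n+1)$, and call a weight
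$v$ \emph{$T$-moderate} if $v(x)\le(1+|x-y|_T)^\mu v(y)$ for all $x,y$. Every
weight $(U*\omega_T)^{-n}$ is $T$-moderate. Fix $\phi\in\S$ with spectrum in the
unit ball, $\int\phi=1$ and $\phi(0)\neq0$. Let $\phi_T$ be its
$L_1$-normalized affine image adapted to $T$, which has spectrum in $T^*$.

First, if $v$ is $T$-moderate and the sets
$\operatorname{supp}\hat h_i+T^*$ have bounded overlap, then
\begin{equation}\label{orth}
\int\Big|\sum h_i\Big|^2v\lesssim\sum\int|h_i|^2v .
\end{equation}
To see this, note that $v\approx|T|\,v*|\phi_T|^2$, and apply Plancherel's
theorem to $\phi_T(\cdot-y)\sum h_i$ for each $y$.

Second, if $h\in\S$ has spectrum in a translate of $CT^*$ and $0<U\in L_n$, then
\begin{equation}\label{const}
\int|h|^2(U*\omega_T)^{-n}\lesssim\int|h|^2U^{-n}.
\end{equation}
Indeed, Nikol'skii's inequality for $h\phi_T(\cdot-x)$ gives
$|h|^{2/(n+1)}\lesssim|h|^{2/(n+1)}*\omega_T$. By H\"older's inequality,
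$|h|^2\lesssim((|h|^2U^{-n})*\omega_T)\,(U*\omega_T)^n$. Divide and integrate.

\emph{Step 2: smoothing the weight.} Let $T_0$ be the ball of radius $R^{1/2}$.
For $\theta\in\Z^n\setminus\{0\}$ let $T_\theta$ have semi-axis $R$ in the
direction $\theta$, and all other semi-axes $R^{1/2}$. Put
$$U=W*\omega_{T_0},\qquad v=U^{-n},\qquad v_\theta=(U*\omega_{T_\theta})^{-n}.$$
Convolution with $\omega_{T_0}$ or $\omega_{T_\theta}$ is dominated by $\M$. So
$U\lesssim\Gamma W$ and
$U*\omega_{T_\theta}=(W*\omega_{T_\theta})*\omega_{T_0}\lesssim\Gamma U$. That
is,
\begin{equation}\label{comp}
W^{-n}\lesssim\Gamma^nv,\qquad v\lesssim\Gamma^nv_\theta .
\end{equation}
Take $\eta\in C_0^\infty$ with $\sum_{\theta\in\Z^n}\eta(\cdot-\theta)=1$, and
put $g_{j,\theta}=\eta(R^{1/2}D-\theta)g_j$. Only $O(R^{n/2})$ values of
$\theta$ occur, and $\theta=0$ does not. The spectrum of $g_{j,\theta}$ lies in
$r_j\theta/|\theta|+CT_\theta^*$.

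For fixed $x$, the numbers $g_{j,\theta}(x)$ are the Fourier coefficients of a
periodization of $g_j(x-\cdot)k$, where $k$ is the kernel of $\eta(R^{1/2}D)$.
Parseval's identity and the Cauchy--Schwarz inequality give the familiar bound
$\sum_\theta|g_{j,\theta}|^2\lesssim|g_j|^2*|k|$ (cf.\ \cite{RdF}). By
\eqref{const}, and since $v$ is $T_0$-moderate,
\begin{equation}\label{bessel}
\sum_\theta\int|g_{j,\theta}|^2v_\theta\lesssim
\sum_\theta\int|g_{j,\theta}|^2v\lesssim\int|g_j|^2v .
\end{equation}
Now use \eqref{comp} and \eqref{orth}, first for $T_0$ and the sum in $\theta$,
then for $T_\theta$ and the sum in $j$. With \eqref{bessel} this gives
\begin{align}
\int\Big|\sum_jg_j\Big|^2W^{-n}
&\lesssim\Gamma^n\sum_\theta\int\Big|\sum_jg_{j,\theta}\Big|^2v\nonumber\\
&\lesssim\Gamma^{2n}\sum_{j,\theta}\int|g_{j,\theta}|^2v_\theta
\lesssim\Gamma^{2n}\sum_j\int|g_j|^2v .\label{half}
\end{align}

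\emph{Step 3: returning to $W$.} Fix $j$ and write $g=g_j$ and
$g_\theta=g_{j,\theta}$. For $\Lambda>0$ let $E=\{W>\Lambda U\}$. On a ball of
radius $R^{1/2}$, the function $U$ is at least a constant times the mean of
$W$. So $E$ has density $O(1/\Lambda)$ in each such ball. We show that $E$
carries little of $\int|g|^2v$.

For $l\in\Z$ put
$$Z_l=\{2^l<v\le2^{l+1}\},\qquad
\zeta_{\theta,l}=1_{Z_l+R^{\eps/\mu}T_\theta}*\phi_{T_\theta},\qquad
h_l=\sum_\theta\zeta_{\theta,l}\,g_\theta .$$
The terms of $h_l$ have boundedly overlapping spectra, lying within $O(1/R)$ of
the sphere $|\xi|=r_j$. On $Z_l$ we have $|1-\zeta_{\theta,l}|\lesssim R^{-n}$,
and hence $|g-h_l|^2\lesssim R^{-1}\sum_\theta|g_\theta|^2$.
Lemma~\ref{conseq}(ii) and Plancherel's theorem give
\begin{equation}\label{onE}
\int_E|g|^2v\lesssim R^\eps\Lambda^{-\frac2{n+1}}\sum_\theta\int|g_\theta|^2
\sum_l2^l|\zeta_{\theta,l}|^2+R^{-1}\sum_\theta\int|g_\theta|^2v .
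\end{equation}
Let $d$ be the $|\cdot|_{T_\theta}$-distance from $x$ to $Z_l$, and put
$X=R^\eps\Gamma^nv_\theta(x)$. By the decay of $\phi$, and by \eqref{comp} and
the moderation of $v_\theta$,
$$|\zeta_{\theta,l}(x)|\lesssim(1+R^{-\eps/\mu}d)^{-\mu},\qquad
2^l\lesssim X(1+R^{-\eps/\mu}d)^{\mu}.$$
Thus $|\zeta_{\theta,l}(x)|\lesssim\min\{1,2^{-l}X\}$, and
$\sum_l2^l|\zeta_{\theta,l}(x)|^2\lesssim X$. By \eqref{onE} and \eqref{bessel},
$$\int_E|g|^2v\le C\big(R^{2\eps}\Gamma^n\Lambda^{-\frac2{n+1}}+R^{-1}\big)
\int|g|^2v .$$
The last integral is finite, since $v$ grows at most polynomially. Choose
$\Lambda=(4CR^{2\eps}\Gamma^n)^{(n+1)/2}$. For $R\ge4C$ we obtain
$$\int|g|^2v\le2\int_{\R^n\setminus E}|g|^2v\le2\Lambda^n\int|g|^2W^{-n}.$$
Together with \eqref{half}, this proves the proposition.
\end{proof}

Let $\tilde\Omega_j$ be the closed $\frac14$-neighbourhood of $\Omega_j$. Then
$\tilde\Omega_j\cap\tilde\Omega_k=\emptyset$ for $|j-k|\ge3$.

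\begin{theo}\label{LP}
Let finitely many $g_j\in\S$, $j\in J_m$, have spectra in $\tilde\Omega_j$, and
put $G=(\sum|g_j|^2)^{1/2}$. Then $\|\sum g_j\|_1\le C_m\|G\|_1$, where
$C_m\lesssim2^{m\eps}$ for every $\eps>0$. The finiteness of each $C_m$ does
not depend on Proposition~\ref{cited}(c),(d).
\end{theo}

\begin{proof}
The term $j=0$ is harmless. List the other thick indices as $j_1<j_2<\cdots$.
Then $N_{j_{i+2}-1}\ge N_{j_i+1}\ge2N_{j_i-1}$, and so
$N_{j_{i+8}-1}\ge8N_{j_i+1}$. Lemma~\ref{lac} applies to each residue class of
$i$ modulo $8$.

It remains to treat the thin indices. If $j$ is thin and
$2^k\le N_{j+1}<2^{k+1}$, then
$\tilde\Omega_j\subset\{2^{k-2}\le|\xi|\le2^{k+2}\}$.

Let $n=1$. The positive and negative frequency parts of $g_j$ are obtained by
smooth multipliers at scale $2^k$, so they are $O(g_j^*)$ with bandwidth
$2^{k+2}$. Apply Proposition~\ref{cited}(a) to each sign and each residue class
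of $j$ modulo $3$, and then apply \eqref{peetre}.

Let $n\ge2$, and put $R=2^{2m/(n-1)}$. Let $F_k$ be the sum of the $g_j$ with
$j$ thin and $2^k\le N_{j+1}<2^{k+1}$. For these $j$ we have
$\delta_j\approx2^k/R$. If $j<j'<j''$ are three of them, then
$N_{j''+1}-N_{j+1}\ge\delta_{j''}$. After a dilation, the terms of $F_k$
therefore satisfy the hypotheses of Proposition~\ref{weighted}, with
$r_j=2^{-k}N_{j+1}$. Lemma~\ref{lac}, applied to the residue classes of $k$
modulo $6$, gives
$$\Big\|\sum F_k\Big\|_1\lesssim\Big\|\Big(\sum|F_k|^2\Big)^{1/2}\Big\|_1 .$$
Each $F_k$ has $O(R)$ terms, so already $C_m\lesssim R^{1/2}$.

For the better bound, let $G\ne0$ and let $a$ be the norm of $\M$ on $L_n$.
Following Rubio de Francia's iteration, put
$W=\sum_{i\ge0}(2a)^{-i}\M^i(G^{1/n})$. Then $W^n\ge G$,
$\int W^n\le2^n\|G\|_1$ and $\M W\le2aW$. By the Cauchy--Schwarz inequality and
Proposition~\ref{weighted},
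\begin{align*}
\Big\|\Big(\sum|F_k|^2\Big)^{1/2}\Big\|_1^2
&\le\int W^n\cdot\sum_k\int|F_k|^2W^{-n}\\
&\lesssim(R^\eps a)^{c(n)}\|G\|_1\int G^2W^{-n}
\le(R^\eps a)^{c(n)}\|G\|_1^2 .
\end{align*}
Finally, $a\lesssim R^\eps$ by Lemma~\ref{conseq}(i), and $\eps$ is arbitrary.
\end{proof}

\begin{cor}\label{reg}
A distribution $f\in\A$ is regular in each of the following cases.
\begin{enumerate}
\item[(a)] $\sum_j\min\{\|\psi f_j\|_1,\|\psi f_j\|_2^2\}<\infty$.
\item[(b)] $\sup_m\|\psi(\sum_{j\in J_m}|K_j^\eps f_j|^2)^{1/2}\|_1<\infty$,
where either $\eps>0$, or $\eps=0$ and $(K_j)$ is bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Each $\psi f_j$ belongs to $\S$ and has spectrum in $\tilde\Omega_j$. The sum
$\sum\widehat{\psi f_j}$ is locally finite and equals $\widehat{\psi f}$.
In case (a), $\sum\psi f_j$ converges in $L_1+L_2$ by almost orthogonality.
In case (b), Theorem~\ref{LP} and dominated convergence show that the subseries
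over $J_m$ converges in $L_1$, with norm $O(C_m2^{-m\eps})$. These norms are
summable over the $m$ with $J_m\neq\emptyset$. In both cases $\psi f\in\loc$,
and $\psi>0$.
\end{proof}

\subsection{Extremal functions}

\begin{lem}\label{apriori}
If $\A\subset\loc$, then $\inf\sigma_j>0$ and
\begin{equation}\label{test}
\Big\|\sum g_j\Big\|_{L_1(Q)}\lesssim\|(\sigma_jg_j)\|_A
\end{equation}
for all finite families of functions $g_j\in\S$ with spectra in $P_j$.
\end{lem}

\begin{proof}
Put $\tilde\sigma_j=\max\{\sigma_j,1/N_{j+1}\}$. The sequences $(g_j)$ with
spectra in $P_j$ and $\|(\tilde\sigma_jg_j)\|_A<\infty$ form a quasi-Banach
space. On its unit ball, $\|g_j\|_\infty\lesssim N_{j+1}^{1+n/p}$. Moreover
$|\xi|\ge c_0N_{j+1}\ge c_0j$ on $P_j$. So $f=\sum g_j$ converges in $\S'$ and
depends continuously on $(g_j)$. Since $f_j=g_j$, we have $f\in\A\subset\loc$.

The closed graph theorem gives \eqref{test} with $\tilde\sigma$ in place of
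$\sigma$. Testing with the single function $\psi e^{i\rho_jx_1}$ shows that
$\inf\tilde\sigma_j>0$. Hence $\tilde\sigma_j=\sigma_j$ for all large $j$.
\end{proof}

\begin{lem}\label{packets}
\begin{enumerate}
\item[(i)] If $\A\subset\loc$, then $(\sigma_j^{-1})\in\ell_\beta$.
\item[(ii)] Let $p<\infty$ and $\B\subset\loc$. If $b_j\ge0$,
$1/V_j\le\gamma_j\le1$ and $(\sigma_jb_j\gamma_j^{1/p})\in\ell_q$, then
$\sum_j\gamma_j\min\{b_j,b_j^2\}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Insert $g_j=\pm b_j\psi e^{i\rho_jx_1}$ in \eqref{test}. Khinchine's
inequality gives $\|b\|_{\ell_2}\lesssim\|\sigma b\|_{\ell_q}$ for all finite
sequences $b$, which is the assertion.

(ii) Fix $j$ and let $(w_1,\dots,w_n)=(\delta_j,\Delta_j,\dots,\Delta_j)$.
Choose $L_i\in[1,w_i]$ with $\prod L_i=1/\gamma_j$, and put
$$h_j(x)=\prod_{i=1}^n\sum_{k\in\Z}\chi(w_ix_i-kL_i).$$
This function has periods $L_i/w_i\le1$. It is at least $1$ on a fraction
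$\gamma_j$ of a period cell, and the mean of $h_j^p$ is $O(\gamma_j)$. Hence
$\|\psi h_j(\cdot-y)\|_p\lesssim\gamma_j^{1/p}$ uniformly in $y$.

Take independent points $y_j$, uniformly distributed in the period cells. By
\eqref{box}, we may insert
$g_j=\pm b_j\psi e^{i\rho_jx_1}h_j(\cdot-y_j)$ in \eqref{test}. Khinchine's
inequality and monotone convergence give $\E Z<\infty$, where
$Z=(\sum b_j^21_{E_j})^{1/2}$ and the $E_j$ are independent events of
probabilities $\gamma_j$. Then
$$0<\E e^{-Z^2}=\prod_j\big(1-\gamma_j(1-e^{-b_j^2})\big),$$
so $\sum\gamma_j\min\{1,b_j^2\}<\infty$.

Discard finitely many indices from $J=\{j:b_j>1\}$, so that
$\sum_J\gamma_j\le\frac12$. For $j\in J$, the probability that $E_j$ is the only
one of these events to occur is at least $\gamma_j/2$. Thus
$\sum_J\gamma_jb_j\le2\E Z<\infty$.
\end{proof}

The next lemma says that, for $p<2$, functions from different thin shells can
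almost coincide. The compression of strips in its proof is a standard form of
Besicovitch's construction, cf.\ \cite{Kei}.

\begin{lem}\label{besi}
Let $n\ge2$ and $1\le p<2$, and let $I_1,\dots,I_M$ be non-empty open
intervals. There is a bounded set $Y$ with $|Y|>0$ and the following property.
For every large $\lambda$ there are a function $H$ with $|H|=1_Y$, and functions
$u_j\in\S$ with spectra in $\{\xi:|\xi|-\lambda\in I_j\}$, such that
$\sum_{j=1}^M\|u_j-H\|_p\le|Y|^{1/p}$.
\end{lem}

\begin{proof}
The restrictions of the Schwartz functions on $\R$ with compact spectrum in
$I_j$ are dense in $L_p(0,\infty)$. Otherwise some non-zero element of
$L_{p'}(0,\infty)$ has a Fourier transform vanishing on an interval. After
multiplication by a wide dilate of $\chi$, we may assume it is integrable. Its
Fourier transform is then a boundary value of a function holomorphic in a
half-plane, and vanishes identically by the reflection principle. This is a
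contradiction.

Put $\eps=1/(4M)$. Choose such functions $\phi_j$, and then $L\ge1$, with
$$\|\phi_j-1_{[1,2]}\|_{L_p(0,\infty)}\le\eps,\qquad
\|\phi_j\|_{L_p(-\infty,-L)}\le\eps .$$
For $\kappa>0$ and $e\in\{0,1\}^k$ define
\begin{gather*}
a_e(t)=\sum_{i=1}^ke_i2^{-i}\big(t+L(1-i/k)\big),\\
S_e=\{x:0\le x_1/\kappa-a_e(x_2)<2^{-k},\ x_3,\dots,x_n\in[0,1]\}.
\end{gather*}
For $t\ge1$ the factors $t+L(1-i/k)$ decrease with $i$ and are at least $1$.
So the numbers $a_e(t)$ are $2^{-k}$-separated. The strips are therefore
disjoint in $x_2\ge1$, and $Y=\bigcup S_e\cap\{1\le x_2\le2\}$ has measure
$\kappa$.

Now let $|t+L(1-i_0/k)|\le L/k$ for some $i_0\in\{1,\dots,k\}$. The digits with
$i\ge i_0$ contribute $O(2^{-i_0}L/k)$ to $a_e(t)$. So the slice $x_2=t$ of
$\bigcup S_e$ has measure $O(\kappa(L/k+2^{i_0-k}))$. Summing over $i_0$, we see
that $Z=\bigcup S_e\cap\{-L\le x_2\le0\}$ has measure $O(\kappa L^2/k)$.

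Put $g_{j,e}=\phi_j(x_2)1_{S_e}$ and $h_e=1_{[1,2]}(x_2)1_{S_e}$. Use H\"older's
inequality on $Z$ and the embedding $\ell_p\subset\ell_2$ elsewhere. For $k$
large, independently of $\kappa$, this gives
\begin{equation}\label{close}
\int\Big(\sum_e|g_{j,e}-h_e|^2\Big)^{p/2}
\le2\kappa\eps^p+|Z|^{1-p/2}\big(\kappa\|\phi_j\|_2^2\big)^{p/2}
<4\eps^p|Y| .
\end{equation}
The strip $S_e$ is parallel to $d_e=(\kappa\sum e_i2^{-i},1,0,\dots,0)$. So
$\xi\cdot d_e\in\operatorname{supp}\hat\phi_j$ on the spectrum of $g_{j,e}$.
Let $\nu_e=d_e/|d_e|$, and fix $\kappa$ so small that $\xi\cdot\nu_e\in I_j$
there. After convolution with a band-limited approximate identity, we may assume
that $g_{j,e}\in\S$ has compact spectrum in this open slab and that the outer
inequality in \eqref{close} still holds. With the same signs in all sums, put
$$u_j=\sum_e\pm e^{i\lambda\nu_e\cdot x}g_{j,e},\qquad
H=\sum_e\pm e^{i\lambda\nu_e\cdot x}h_e .$$
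Since $|\lambda\nu_e+\xi|-\lambda\to\xi\cdot\nu_e$ locally uniformly, the
spectra are as required for large $\lambda$. By \eqref{close},
$\E\sum_j\|u_j-H\|_p\le4M\eps|Y|^{1/p}=|Y|^{1/p}$. So some choice of signs
works.
\end{proof}

\section{Main results}\label{main}

For $0<u\le\infty$ put $\tau_j(u):=\sigma_j^{-1}V_j^{1/p-1/u}$.
\emph{Condition} (B) means:
\begin{enumerate}
\item $(\sigma_j^{-1})\in\ell_\beta$, if $p\ge2$;
\item $(\tau_j(s))\in\ell_\infty$, if $p<2$ and $q\le s$;
\item $\sum_{j:\,\tau_j(q)>\lambda}\tau_j(s)^\alpha<\infty$ for some
$\lambda>0$, if $p<2$ and $s<q\le2$;
\item $\sum_j\min\{\tau_j(s)^\alpha,\tau_j(2)^\beta\}<\infty$, if $p<2<q$.
\end{enumerate}
\emph{Condition} (F) means:
\begin{enumerate}
\item $(\sigma_j^{-1})\in\ell_\beta$, if $p\ge1$;
\item $\sup_{m,l}\|(\tau_j(1))_{j\in J_{m,l}}\|_{\ell_\beta}<\infty$, if $p<1$.
\end{enumerate}
We begin with the fact about sequences which explains the form of (B).

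\begin{prop}\label{seq}
Let $p<2$ and $\Phi_j(t)=\min\{(\tau_j(s)t)^s,(\tau_j(2)t)^2\}$. Then (B) holds
if and only if $\sum\Phi_j(t_j)<\infty$ for all non-negative $(t_j)\in\ell_q$.
\end{prop}

\begin{proof}
Write $x_j=\tau_j(s)$, $y_j=\tau_j(2)$ and $z_j=\tau_j(q)$. With
$w=\sigma_j^{-1}V_j^{1/p}t$, we have $(\tau_j(u)t)^u=w^u/V_j$. In particular
$\Phi_j(t)\le(z_jt)^q$ if $s\le q\le2$. This and H\"older's inequality show that
(B) is sufficient.

Conversely, $(x_j)$ must be bounded. Otherwise, take $t_j=1/x_j$ along a sparse
subsequence; there $\Phi_j(t_j)=1$, because $y_j\ge x_j$. This settles $q\le s$.
For $q=\infty$, take $t_j=1$.

Let $s<q\le2$, and suppose that (B) fails. Choose disjoint finite sets
$D_k\subset\{j:z_j^\alpha>k\}$ with $1\le\sum_{D_k}x_j^\alpha\le C$. Put
$t_j=k^{-1/s}x_j^{\alpha/q}$ on $D_k$ and $t_j=0$ elsewhere. Then $t\in\ell_q$.
On $D_k$ we have $w^s=z_j^\alpha/k>1$, so $\Phi_j(t_j)=x_j^\alpha/k$. The series
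diverges.

Let $2<q<\infty$, and suppose that $m_j=\min\{x_j^\alpha,y_j^\beta\}$ is not
summable. Choose disjoint finite sets $D_k$ with $M_k=\sum_{D_k}m_j\ge1$. Put
$t_j^q=k^{-q/2}m_j/M_k$ on $D_k$ and $t_j=0$ elsewhere. Then $t\in\ell_q$, while
$\Phi_j(t_j)\ge k^{-1}M_k^{-2/q}m_j$ on $D_k$. Again the series diverges.
\end{proof}

\begin{theo}\label{thB}
Let $0<p,q\le\infty$.
\begin{enumerate}
\item[(a)] If $\B\subset\loc$, then (B) holds.
\item[(b)] Suppose that $p\le1$, or $p\ge2$, or $q\le1$, or $(K_j)$ is bounded.
Then $\B\subset\loc$ if and only if (B) holds.
\item[(c)] In all cases, $\B\subset\loc$ if $(\sigma_jK_j^{-\eps})$ satisfies
(B) for some $\eps>0$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) \emph{Sufficiency for $p\le1$, $p\ge2$ or $q\le1$.} Assume (B), let
$f\in\B$, and put $t_j=\sigma_j\|f_j\|_p$. If $p\ge2$, then
$\|\psi f_j\|_2\lesssim t_j/\sigma_j$, which is square summable by H\"older's
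inequality. If $p<2$, Lemma~\ref{bern} and Proposition~\ref{seq} give
\begin{equation}\label{split}
\sum_j\min\{\|f_j\|_s^s,\|f_j\|_2^2\}\lesssim\sum_j\Phi_j(t_j)<\infty .
\end{equation}
For $p\le1$ we have $s=1$ here. For $1<p<2$ and $q\le1$ we have
$\sum\|\psi f_j\|_1\lesssim\sum t_j<\infty$. In each of these cases
Corollary~\ref{reg}(a) applies. Part (c) also follows in these cases, since
decreasing the weights enlarges the space.

(ii) \emph{Sufficiency for $1<p<2$.} Let $(\sigma_jK_j^{-\eps})$ satisfy (B),
where $\eps=0$ is allowed if $(K_j)$ is bounded. The proof of \eqref{split}
applies to these weights and to the functions $K_j^\eps f_j$. It shows that
$(\sum|K_j^\eps f_j|^2)^{1/2}\in L_p+L_2$. Now use Corollary~\ref{reg}(b).

(iii) \emph{Necessity.} For $p\ge2$ this is Lemma~\ref{packets}(i). Let $p<2$,
take a non-negative $t\in\ell_q$, and put $a_j=t_j/\sigma_j$. Since
$\inf\sigma_j>0$, after multiplying $t$ by a constant we may assume $a_j\le1$.
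Choose
$$\gamma_j=1/V_j\ \text{ if }p\le1,\qquad
\gamma_j=\max\{a_j^p,1/V_j\}\ \text{ if }p>1,\qquad b_j=a_j\gamma_j^{-1/p}.$$
In both cases $\sigma_jb_j\gamma_j^{1/p}=t_j$ and
$\gamma_j\min\{b_j,b_j^2\}=\Phi_j(t_j)$. Lemma~\ref{packets}(ii) and
Proposition~\ref{seq} give (B).
\end{proof}

\begin{theo}\label{thF}
Let $0<p<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item[(a)] If $\F\subset\loc$, then (F) holds.
\item[(b)] Suppose that $p\ge2$, or $q\le1$, or $(K_j)$ is bounded. Then
$\F\subset\loc$ if and only if (F) holds.
\item[(c)] In all cases, $\F\subset\loc$ if $(\sigma_jK_j^{-\eps})$ satisfies
(F) for some $\eps>0$.
\end{enumerate}
\end{theo}

\begin{proof}
For $f\in\F$ let $S=(\sum|\sigma_jf_j|^q)^{1/q}\in L_p$.

(i) \emph{Sufficiency for $p\ge2$ or $q\le1$.} Assume (F). If $p\ge2$, then
$(\sum|f_j|^2)^{1/2}\lesssim S$ and $\psi S\in L_2$. If $q\le1\le p$, then
$\sum|f_j|\lesssim S$ and $\psi S\in L_1$.

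If $q\le1$ and $p<1$, let $G_l$ be any finite sum of functions $|f_j|$ with
$2^l\le V_j<2^{l+1}$. Then $2^{l(1/p-1)}G_l\lesssim S$. By Lemma~\ref{bern},
$\|G_l\|_2\le\sum\|f_j\|_2\lesssim2^{l/2}\|G_l\|_1$. Lemma~\ref{jaw} gives
$\sum_j\|f_j\|_1\lesssim\|S\|_p$. In each case Corollary~\ref{reg}(a) applies.

(ii) \emph{Sufficiency in general.} Let $(\sigma_jK_j^{-\eps})$ satisfy (F),
where $\eps=0$ is allowed if $(K_j)$ is bounded. If $p\ge1$, then
$(\sum|K_j^\eps f_j|^2)^{1/2}\lesssim S$ and $\psi S\in L_1$.

If $p<1$, fix $m$ and put $G_l=(\sum|K_j^\eps f_j|^2)^{1/2}$, where the sum is
over any finite part of $J_{m,l}$. H\"older's inequality gives
$2^{l(1/p-1)}G_l\lesssim S$. By Lemmas~\ref{bern} and~\ref{jaw},
$\sum_l\|G_l\|_1\lesssim\|S\|_p$ uniformly in $m$. In both cases
Corollary~\ref{reg}(b) applies.

(iii) \emph{Necessity.} For $p\ge1$ use Lemma~\ref{packets}(i). Let $p<1$ and
fix a non-empty $J_{m,l}$. On this set the $\delta_j$ are comparable to each
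other, and so are the $\Delta_j$ if $n\ge2$. Let $w_1=\inf\delta_j$ and
$w_2=\dots=w_n=\inf\Delta_j$, so that $\prod w_i\approx2^l$. By \eqref{box}, we
may insert
$$g_j=\pm b_je^{i\rho_jx_1}\prod_i\chi(w_ix_i),\qquad j\in J_{m,l},$$
in \eqref{test}. Khinchine's inequality gives
$2^{-l}\|b\|_{\ell_2}\lesssim2^{-l/p}\|\sigma b\|_{\ell_q}$ uniformly in $m$
and $l$. This is (F).
\end{proof}

We now show that the factor $K_j^{-\eps}$ cannot be removed. The hypotheses on
$N$ below hold, for instance, for $N_j=(j+1)^a$ with $a\ge1$.

\begin{theo}\label{thC}
Let $n\ge2$, $N_{j+1}-N_j\approx N_j-N_{j-1}$ and $\sup K_j=\infty$. Let $q>1$,
and let $1<p<2$ if $A=B$, or $1\le p<2$ if $A=F$.
\begin{enumerate}
\item[(a)] If $\sigma$ is bounded, then $\A\not\subset\loc$.
\item[(b)] There is a $\sigma$ which satisfies (B), respectively (F), and for
which $\A\not\subset\loc$.
\end{enumerate}
\end{theo}

\begin{proof}
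Fix $M$, and let $i\to\infty$ along indices with
$\lambda=N_i/\delta_i\to\infty$. For $1\le j\le M$, the ratios
$\delta_{i+j}/\delta_i$, their inverses, and $(\rho_{i+j}-N_i)/\delta_i$ stay
bounded. Along a subsequence there are therefore fixed open intervals $I_j$ with
$$N_i+\delta_iI_j\subset\{r:|r-\rho_{i+j}|\le c_0\delta_{i+j}/2\}.$$
Take $i$ large, apply Lemma~\ref{besi}, and dilate by $\delta_i$. We keep the
names $Y$, $H$, $u_j$ for the dilated objects. The $c_1$-neighbourhood of the
spectrum of $u_j$ now lies in $P_{i+j}$. Put $D_M=\{i+1,\dots,i+M\}$. These sets
do not depend on $\sigma$, and can be chosen pairwise disjoint.

Take a ball $D\supset Q-Y$ whose volume is an integer multiple $m|Y|$. With
independent uniformly distributed $y_1,\dots,y_m\in D$, put
$$\mathcal Tg=\psi\sum_{\nu=1}^m\pm g(\cdot-y_\nu).$$
As $p\le2$, we have $\E\|\mathcal Tg\|_p^p\le\|\psi\|_p^p\|g\|_p^p/|Y|$. Hence
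$$\E\|\mathcal TH\|_p\lesssim1,\qquad
\E\sum_j\|\mathcal T(u_j-H)\|_p\lesssim1,$$
with constants independent of $M$. For $x\in Q$, exactly one of the points
$x-y_\nu$ lies in $Y$ with probability $(1-1/m)^{m-1}\ge1/e$. So
$\E\|\mathcal TH\|_{L_1(Q)}\ge1/e$.

Suppose that $\A\subset\loc$. Apply \eqref{test} with $g_{i+j}=\mathcal Tu_j$
and take expectations. By the triangle inequality,
$$M/e-C\le\E\Big\|\sum_j\mathcal Tu_j\Big\|_{L_1(Q)}
\lesssim M^{1/q}\max_{j\in D_M}\sigma_j .$$
Thus $\max_{D_M}\sigma_j\gtrsim M^{1-1/q}$ for all large $M$, which proves (a).

For (b), put $\sigma_j=M^{1-1/q}/k$ on $D_M$ for $M=2^k$, $k\ge1$, and
$\sigma_j=2^j$ elsewhere. The inclusion fails by the last estimate. On the other
hand, $1/\beta<1-1/q$, and $1/\alpha<1-1/q$ if $p>1$. So $(\sigma_j^{-1})$
belongs to $\ell_\beta$, and to $\ell_\alpha$ if $p>1$. This gives (F) and (B)
respectively.
\end{proof}

\begin{cor}\label{lacunary}
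If $p<2$ and $\sum1/V_j<\infty$, then (B) is equivalent to
$(\tau_j(s))\in\ell_\alpha$. If $\inf N_{j+1}/N_j>1$, the equivalences of
Theorem~\ref{known} hold for every positive $\sigma$, with no upper bound on
$N_{j+1}/N_j$, once $N_j$ is replaced by $N_{j+1}$ in the conditions.
\end{cor}

\begin{proof}
For $q>s$ we have $\tau_j(s)^\alpha=\tau_j(q)^\alpha/V_j$. For $q>2$ we also
have $\tau_j(2)^\beta=\tau_j(q)^\beta/V_j$, with $\beta>\alpha$. So the indices
with $\tau_j(q)\le\lambda$ contribute a convergent series. For $\tau_j(q)>1$,
the minimum in line~4 of (B) is its first entry. This proves the first
assertion.

If $N$ is lacunary, then $K_j\approx1$, $V_j\approx N_{j+1}^n$, and the sets
$J_{m,l}$ have bounded cardinality. Apply part (b) of Theorems~\ref{thB}
and~\ref{thF}.
\end{proof}

\begin{exa}
Let $N_j=(j+1)^a$ with $a\ge1$, and $\sigma_j=(j+1)^b$. Then
$K_j\approx(j+1)^{(n-1)/2}$ and $V_j\approx(j+1)^d$, where $d=an-(n+1)/2$.

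(i) Let $n\ge2$, $d>1$ and $1<p<2$. Then $\B\subset\loc$ if and only if either
$q\le1$ and $b\ge0$, or $q>1$ and $b>(1/p-1/q)_+$.

(ii) Let $n\ge2$ and $1\le p<2$. Then $\F\subset\loc$ if and only if either
$q\le1$ and $b\ge0$, or $q>1$ and $b>(1/2-1/q)_+$. Here and in (i), the
sufficiency for $q>1$ comes from part (c) of Theorems~\ref{thB} and~\ref{thF}.
The endpoint $b=0$ is excluded by Theorem~\ref{thC}.

(iii) Let $n=2$, $a=1$, $p=1$ and $1<q\le2$. Line~3 of (B) shows that
$\B\subset\loc$ if and only if $b\ge\frac12(1-1/q)$. The condition of
Theorem~\ref{known} would require $b>1-1/q$, so it is not necessary for thin
shells.
\end{exa}

\begin{rem}
For $n\ge2$, condition (B) characterizes $\B\subset\loc$ for all $\sigma$ and
$N$ precisely when $p\le1$, $p\ge2$ or $q\le1$. For $F$-spaces with $p\ge1$, the
corresponding range is precisely $p\ge2$ or $q\le1$. Two questions remain open
when $(K_j)$ is unbounded. One is the exact size of the loss in the range of
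Theorem~\ref{thC}. The other is whether there is any loss for $F$-spaces with
$p<1<q$.
\end{rem}

\end{document}
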